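# Doubly exponential convergence of multi-scale circuits for the critical Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how accurately deep multi-scale entanglement renormalization (DMERA) circuits can prepare the ground state of the critical transverse-field Ising chain. For the brickwork ansatz of depth $D$ per scale, we prove that the optimal energy density error lies between $27^{-D}/\mathrm{poly}(D)$ and $O(16^{-D})$. We then overcome this limit with a scaling transformation made of small fermionic Fourier transforms, whose error falls doubly exponentially in the number of gates per qubit. It prepares the $L$-qubit ground state to infidelity $\delta$ with $O(L\log\log(L/\delta))$ two-qubit gates of polylogarithmic range at each scale, without ancillas or measurements. Finally, we show that averaging over translations and Kramers-Wannier symmetry removes the first-order error from every parity-even correlation function. For two-point functions, this gives an accuracy that no choice of brickwork angles can reach without averaging.

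## I. Introduction

The multi-scale entanglement renormalization ansatz builds a critical state one length scale at a time [1]. In its circuit form, DMERA, each scale is a brickwork circuit of depth $D$ [2], and the whole state costs about $D$ gates per qubit. Sewell, Bao and Jordan [3] optimized such circuits for the critical Ising chain with $D\le6$. They observed an energy error exponentially small in $D$, and found that symmetry averaging improves two-point functions by orders of magnitude.

For free fermions these circuits are wavelet transforms [4]. References [5, 6] bound their error in terms of the mismatch between two filters. For Selesnick's filters [7], exponential decay of the mismatch was observed numerically [5], while existence at minimal length for all orders was left open in Ref. [8]. Cirac and Trivedi [9] recently approximated an exact wavelet step by Gaussian matrix product unitaries of bond dimension $\mathrm{poly}(L/\delta)$. This gives exponential convergence in the number of fermionic modes per bond. Related constructions have been studied numerically [10].

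The exact ground state can also be prepared by a fermionic fast Fourier transform [11], which takes $O(L\log L)$ gates on qubits with long-range connectivity [12]. To our knowledge, all previous methods use at least a logarithmic number of gates per qubit, in $L$ or in the inverse error.

This work reduces that number to a double logarithm (Theorem 2). We also show that the gain cannot come from better brickwork angles, by bounding the optimal brickwork error from both sides for every $D$ (Theorem 1). Theorem 3 explains the effect of symmetry averaging and extends it beyond two-point functions. All results are analytical.

## II. Circuit Construction

Take a ring of $L=2^\ell$ qubits, with Majorana operators
$$\gamma_{2n}=a_n=\Big(\prod_{j<n}Z_j\Big)X_n,\qquad \gamma_{2n+1}=b_n=\Big(\prod_{j<n}Z_j\Big)Y_n .$$
Our states have even parity, so the fermions are antiperiodic. We describe a Gaussian unitary by the orthogonal matrix $O$ with which it acts on linear combinations of Majoranas. For a sequence on either species we write $v(k)=\sum_nv_ne^{ikn}$.

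A *layer* places the current qubits on the even sites, places fresh qubits $|0\rangle$ on the odd sites, and applies a Gaussian unitary.

**Brickwork layers.** These have $D$ staggered rows of nearest-neighbor matchgates, starting on the bonds $(2n,2n+1)$, with identical gates within each row. The gate of Ref. [3] rotates $(a_n,a_{n+1})$ and $(b_n,b_{n+1})$ by two independent angles. The circuit starts from a single qubit $|0\rangle$.

**An exact layer.** For an odd, $2\pi$-periodic real function $\varphi$, let $K[\varphi]$ multiply the $a$ species of a chain by $e^{i\varphi(k)}$ and the $b$ species by $e^{-i\varphi(k)}$.

Fix $\alpha>1$. Let $\chi$ be the periodic sawtooth $k/4$, $|k|<\pi$, convolved with an even, unit-mass bump function of Gevrey order $\alpha$ supported in $[-\pi/3,\pi/3]$. Then $\chi$ is odd, and
$$\chi(k)=k/4\qquad(|k|\le2\pi/3).\tag{1}$$
Define another odd periodic function by $\eta(2k)=\chi(\pi-k)-\chi(k)$. The exact layer has four steps.

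1. Apply $K[-\eta]$ to the chain of odd sites.
2. Rotate both species by $\pi/4$ on each bond $(2n,2n+1)$.
3. Exchange $b_{2n}$ with $a_{2n+1}$, apply $K[\chi]$ to the even chain and to the odd chain, and undo the exchange.
4. Apply $K[-\chi]$ to the whole chain.

The exchange is a $\pi/2$ rotation, hence a matchgate. The resulting filters are of Meyer type [13], and exact wavelet steps are already known [9]. The purpose of this factorization is that $K[\varphi]$ moves the two species in opposite directions, which lets us cut it into closed loops.

**Block layers.** Let $\sigma$ send $a_n\to a_{n+1}$ and $b_n\to b_{n-1}$. Then $K[\varphi]=F(\sigma)$, where $F(e^{ik})=e^{i\varphi(k)}$. For a set $X$ of bonds, define $\sigma_X$ by turning around at each bond $(n,n+1)\in X$:
$$a_n\to b_n,\qquad b_{n+1}\to-a_{n+1}.$$
The operator $K_X=F(\sigma_X)$ acts separately on each block between consecutive cuts.

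Let $m\ge8$ be a power of two, and let $A$ and $B$ be the bonds at even and odd multiples of $m$ along the chain. The *block layer* is the exact layer with each $K$ replaced by
$$K_A\,K_{A\cup B}^{-1}\,K_B .\tag{2}$$
This forward-backward-forward pattern is taken from Hamiltonian simulation [14]. The *block circuit* prepares the exact ground state on $\min(L,4m)$ qubits by a Fourier transform [11], then applies block layers until there are $L$ qubits.

## III. Model and Error Measures

The Hamiltonian is
$$H=-\sum_n\,(X_nX_{n+1}+Z_n)=i\sum_j\gamma_j\gamma_{j+1}.$$
A pure Gaussian state has an orthogonal, antisymmetric covariance matrix with $\Gamma_{jk}=\langle-i\gamma_j\gamma_k\rangle$ for $j\ne k$. Let $q$ be the momentum conjugate to the Majorana index $j$. The ground state has $\Gamma_0=-i\,\mathrm{sgn}(\sin q)$.

Put $\Delta=\Gamma-\Gamma_0$. The excess energy per site and the density of quasiparticles are
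$$\delta_E=\frac{\big\||\sin q|^{1/2}\Delta\big\|_F^2}{2L},\qquad \nu=\frac{\|\Delta\|_F^2}{8L},\tag{3}$$
where $\|\cdot\|_F$ is the Frobenius norm (Appendix A). The ground state is the only state with no quasiparticles, so
$$\delta_E\le4\nu,\qquad 1-|\langle\psi_0|\psi\rangle|^2\le L\nu .\tag{4}$$

The *error* of a layer is the operator norm of $\Delta$ at its output when its input is the exact ground state.

**Lemma 1.** If a circuit starts from an exact ground state and every layer has error at most $\epsilon$, then $\nu\le3\epsilon^2$.

*Proof.* Conjugation by $O$ preserves the Frobenius norm, so $\|\Delta_L\|_F\le\|\Delta_{L/2}\|_F+\sqrt{2L}\,\epsilon$. Summing the geometric series gives $\|\Delta_L\|_F\le(2+\sqrt2)\sqrt{2L}\,\epsilon$. ∎

A *wavelet layer* commutes with translation by two sites and acts separately on the two species. It maps $a_0,b_0$ to real filters $h,g$, and maps $a_1,b_1$ to the mirror filters $e^{ik}h(\pi-k)$ and $e^{ik}g(\pi-k)$. The next lemma is a form of the half-delay condition of Refs. [5, 7] and is proved in Appendix A.

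**Lemma 2.** A wavelet layer has error at most $\sqrt2\,\sup_{|k|<\pi}|\mu(k)|$, where $\mu(k)=e^{-ik/2}g(k)-h(k)$.

## IV. Analytical Benchmarking

Below, $c$ and $C$ are positive constants that may change from line to line and depend at most on $\alpha$.

**Theorem 1 (brickwork circuits).**

(a) For every $D\ge1$ there are angles for the ansatz of Ref. [3], the same in all layers, such that for every $L$
$$\nu\le768\cdot16^{-D},\qquad\delta_E\le3072\cdot16^{-D}.$$

(b) Fix any brickwork layer of depth $D$, with arbitrary matchgates. For any pure Gaussian input states, its output satisfies
$$\liminf_{L\to\infty}\delta_E\ge c\,D^{-C}\,27^{-D}.$$

The proofs are in Appendices B and C. Part (b) involves only the last layer, so it also covers angles and depths that vary with scale.

Reference [3] fits its data with a decay coefficient of $4.89$. Read in base two, this is $29.6^{-D}$, and in base $e$ it is faster still. In either case, part (b) shows that the fitted rate cannot continue to large $D$. The optimal exponent in base two lies between $4$ and $\log_227\approx4.755$.

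**Theorem 2 (block circuits).** For every $L$ and $m$, the block circuit has
$$\nu\le C\exp(-c\,m^{1/\alpha}).$$
It can be compiled into at most $CL\log m$ one- and two-qubit gates, without ancillas or measurements. Each layer has depth $O(\log m\,\log\log m)$, and its gates have range $O(m)$ on that layer's lattice. With two-mode fermionic Gaussian gates in place of qubit gates, each layer has depth $O(\log m)$.

The proof is in Appendix D. With a budget of $G$ gates per qubit, where $G$ exceeds a constant, Eq. (4) gives
$$\delta_E\le\exp(-2^{cG})$$
uniformly in $L$. Taking $m=\Theta(\log^\alpha(L/\delta))$ gives global infidelity at most $\delta$ with
$$O\big(L\log\log(L/\delta)\big)\ \text{gates}.$$

For fermionic gates the depth is optimal up to a constant factor.

**Proposition 1.** Suppose the last layer has depth $d$ and consists of two-mode fermionic Gaussian gates, arranged arbitrarily, with range bounded independently of $L$. For pure Gaussian inputs, $\liminf_{L\to\infty}\delta_E\ge\exp(-C2^d)$.

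This is proved in Appendix C.

## V. Averaging Broken Symmetries

The half-shift $\kappa:\gamma_j\to\gamma_{j+1}$ is the Kramers-Wannier transformation, and $\kappa^2$ is translation by one site. An overline denotes the average over the shifts $\kappa^t$, $0\le t<2L$. Every parity-even Pauli string is, up to sign, a monomial $\mathcal O=(-i)^p\gamma_{j_1}\cdots\gamma_{j_{2p}}$ with distinct indices.

By Eq. (3), a row of $\Delta$ has root-mean-square norm $2\sqrt\nu$. Averaging replaces $\sqrt\nu$ by $\nu$.

**Theorem 3.** For any pure Gaussian state and any such monomial,
$$|\overline\Delta_{jk}|\le2\nu,\qquad\big|\overline{\langle\mathcal O\rangle}-\langle\mathcal O\rangle_0\big|\le8p^3\nu,$$
whatever the separations of the operators.

*Proof.* From $\Gamma^2=\Gamma_0^2=-1$ we get $\Gamma_0\Delta+\Delta\Gamma_0=\Delta^T\Delta$. The spectrum of $\kappa$ is simple, so $\overline\Delta$ is diagonal in $q$ and commutes with $\Gamma_0$. Averaging therefore gives
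$$2\,\Gamma_0\overline\Delta=\overline{\Delta^T\Delta}\ge0 .$$
Hence $\overline\Delta$ has trace norm $\|\Delta\|_F^2/2=4L\nu$. Its eigenvectors are plane waves with entries of modulus $(2L)^{-1/2}$, which gives the first bound.

By Wick's theorem, $\langle\mathcal O\rangle$ is the Pfaffian of the submatrix of $\Gamma$ on $J=\{j_1,\dots,j_{2p}\}$. The matrix $\Gamma_0+t\Delta$ is a contraction for $0\le t\le1$, so its principal Pfaffians have modulus at most one. The partial derivatives of a Pfaffian are smaller principal Pfaffians, up to sign.

Expand in $t$. The coefficients of the linear term are unchanged by shifts, so its average is at most $\binom{2p}2\,2\nu\le4p^2\nu$. The remainder is at most
$$\tfrac12\Big(\sum_{j<k\in J}|\Delta_{jk}|\Big)^2\le p^2\sum_{j<k\in J}\Delta_{jk}^2 .$$
The last sum averages to at most $p\|\Delta\|_F^2/(2L)=4p\nu$. Adding the two contributions proves the claim. ∎

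The translation average alone does not give this argument, because $\kappa^2$ has degenerate eigenvalues at $q$ and $q+\pi$, where $\Gamma_0$ has opposite signs. This accounts for the extra cancellation seen in Ref. [3] when the Kramers-Wannier symmetry is included.

**Proposition 2.** In the setting of Theorem 1(b), for all large $L$, some two-point function at separation $\mathrm{poly}(D)$ has error at least $c\,D^{-C}\,27^{-D/2}$.

The proof is in Appendix C. Thus no brickwork angles make all unaveraged two-point functions converge exponentially faster than $5.2^{-D}$. With the angles of Theorem 1(a), all averaged ones converge as $O(16^{-D})$. For block circuits, the averaged errors are doubly exponentially small in $G$.

## VI. Comparison to Quantum Alternating Operator Ansatz

The polynomial convergence found in Ref. [3] for the alternating operator ansatz (QAOA) is unavoidable. After $p$ rounds, $\Gamma$ has bandwidth $R=O(p)$. Hence $\overline\Gamma=-it(q)$, where $t$ is an odd trigonometric polynomial of degree at most $R$ with $|t|\le1$. Bernstein's inequality gives $|t(q)|\le R|q|$, so as $L\to\infty$
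$$\delta_E=\frac1\pi\int_0^{2\pi}\big(|\sin q|-t(q)\sin q\big)\,dq\ge\frac c{p^2}.$$

The costs of reaching $\delta_E\le\delta$ on a long chain are as follows.

| Circuit | Gates per qubit |
|---|---|
| QAOA | $\Omega(\delta^{-1/2})$ |
| Exact Fourier transform [11, 12] | $O(\log L)$ |
| Brickwork DMERA | $\Theta(\log(1/\delta))$ |
| Block DMERA | $O(\log\log(1/\delta))$ |

## VII. Discussion

Logarithmic cost per qubit is a limitation of the brickwork layout. The Ising ground state can be prepared with exponentially fewer gates per qubit once gates may span polylogarithmic distances at each scale. The gain is asymptotic. We have not optimized constants and do not claim an advantage over the optimized circuits of Ref. [3] at $D\le6$.

We have not determined the exact brickwork rate between $16^{-D}$ and $27^{-D}$. Our lower bounds concern Gaussian gates, and Proposition 1 bounds depth rather than gate count. Whether a constant number of gates per qubit can give arbitrary accuracy remains open.

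## Appendix A: Free Fermions

**Error measures.** The shift $\kappa$ multiplies by $e^{iq}$. Since $\Gamma$ is antisymmetric,
$$\langle H\rangle=-\mathrm{tr}(\Gamma\kappa)=-\mathrm{tr}\big(\Gamma\,\Gamma_0^T|\sin q|\big).$$
The excess energy is therefore $\mathrm{tr}\,[(1-\Gamma\Gamma_0^T)|\sin q|]$, and the quasiparticle number is $\frac14\mathrm{tr}(1-\Gamma\Gamma_0^T)$. Expanding the squares in Eq. (3) and using orthogonality gives these same expressions, divided by $L$.

**Proof of Lemma 2.** The only nonzero blocks of $\Gamma_0$ connect $a$ to $b$. The matrix $S_{mn}=\langle-ia_nb_m\rangle_0$ is multiplication by
$$S(k)=ie^{-ik/2},\qquad0<k<2\pi,$$
extended periodically. If the layer acts as $O_a\oplus O_b$, its error is $\|O_b(S\oplus1)-SO_a\|$.

This operator maps a pair of sequences $u,v$, on the old and fresh sites, to $E_0(k)u(2k)+E_1(k)v(2k)$, where
$$E_0(k)=g(k)S(2k)-S(k)h(k),\qquad E_1(k)=e^{ik}\big[g(\pi-k)-S(k)h(\pi-k)\big].$$
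For $0<|k|<\pi$ we have $S(2k)=e^{-ik/2}S(k)$, so $|E_0(k)|=|\mu(k)|$. For $0<k<2\pi$ we have $S(k)=e^{i(\pi-k)/2}$, so $|E_1(k)|=|\mu(\pi-k)|$.

In normalized momentum bases, the operator splits into $2\times2$ blocks, one for each pair $\{k,k+\pi\}$. Their entries have modulus at most $\sup|\mu|/\sqrt2$, and the bound follows. ∎

**Brickwork filters.** We use the standard lattice factorization [15]: every real filter $h$ supported on $1-D\le n\le D$ with
$$|h(k)|^2+|h(k+\pi)|^2=2\tag{A1}$$
is the image of site $0$ under $D$ rows of rotations.

Indeed, Eq. (A1) says that $h$ and its even translates are orthonormal. For $D\ge2$ this makes $(h_{1-D},h_{2-D})$ orthogonal to $(h_{D-1},h_D)$. One row of rotations then removes both end coefficients, and we proceed by induction.

The map $|n\rangle\mapsto(-1)^n|1-n\rangle$ commutes with every row, so the image of site $1$ is the mirror filter. Any two such filters $h,g$ therefore define a wavelet layer within the ansatz of Ref. [3].

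## Appendix B: Proof of Theorem 1(a)

We use Selesnick's common-factor form [7] with a new choice of zeros.

**Lemma 3.** Let $s(y)$ be a positive multiple of $\prod_{i=1}^D(y+\xi_i)$, with all $\xi_i\ge0$. There is a polynomial $r$ of degree at most $D-1$, positive on $[0,1]$, with
$$s(y)r(y)+s(1-y)r(1-y)=1 .\tag{B1}$$
For $0\le y\le\frac12$ it satisfies $r(y)\le s(1-y)/(2s(\frac12)^2)$.

*Proof.* Let $r$ interpolate $1/s$ at the nodes $1+\xi_i$, counted with multiplicity. The two sides of Eq. (B1) then agree at these nodes and, by symmetry, at the points $-\xi_i$. Their difference has $2D$ zeros and degree at most $2D-1$, so it vanishes.

The function $1/s$ is completely monotone on $y>0$, so its divided differences alternate in sign. Newton's interpolation formula becomes
$$r(y)=\sum_{j=0}^{D-1}c_j\prod_{i\le j}(1+\xi_i-y),\qquad c_j>0,$$
which proves positivity.

For $y\le\frac12$, each ratio $(1+\xi_i-y)/(\frac12+\xi_i)$ is at least one. Hence $r(y)/r(\frac12)\le s(1-y)/s(\frac12)$. Equation (B1) gives $r(\frac12)=1/(2s(\frac12))$. ∎

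For Selesnick's original filters, the zeros of $s$ are real and nonpositive [8]. Lemma 3 therefore also settles the positivity question left open there.

**The filters.** Let $Q$ be a real polynomial of degree $D$ with all zeros in $(-1,0)$. Set
$$W(x)=(1+x)Q(x)^2,\qquad s(x^2)=\tfrac12\big[W(x)+W(-x)\big].$$
All zeros of $W$ are negative, so $|W(x)|=|W(-x)|$ only for purely imaginary $x$. As $W(0)>0$, all $D$ zeros of $s$ are negative, and Lemma 3 applies.

Put $w=e^{ik/2}$ and $x=(w+w^{-1})/2$. The Fejér-Riesz theorem gives a real polynomial $F$ of degree at most $D-1$ with $|F(w^2)|^2=2r(x^2)$. Define $h$ and $g$ as the even and odd parts in
$$f(w)=w^{1-D}(1+w)\,Q(x)\,F(w^2)=h(k)+w^{-1}g(k).$$
The powers of $w$ run from $1-2D$ to $2D$, so both filters are supported on $[1-D,D]$.

We have $|f(w)|^2=4W(x)r(x^2)$. The product $f(w)\overline{f(-w)}$ is purely imaginary, because $(1+w)(1-w^{-1})$ is. Therefore $|h|^2=|g|^2=2s(x^2)r(x^2)$, and Eq. (B1) implies Eq. (A1) for both filters. Since $\mu=-f(-w)$,
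$$|\mu(k)|^2=4W(-x)\,r(x^2),\qquad0<x\le1 .$$

Write $x_0=1/\sqrt2$ and $x'=\sqrt{1-x^2}$. On $[0,1]$ we have $W(x)/2\le s(x^2)\le W(x)$. Use Lemma 3 for $x\le x_0$ and $r\le1/s$ for $x\ge x_0$. The factors coming from $1+x$ contribute at most one, and we obtain
$$|\mu|\le\sqrt8\times\begin{cases}|Q(-x)Q(x')|/Q(x_0)^2,&x\le x_0,\\[2pt] |Q(-x)/Q(x)|,&x\ge x_0.\end{cases}\tag{B2}$$

**The zeros.** Take
$$Q(x)=\lambda(\zeta)^D+\lambda(1/\zeta)^D,\qquad\lambda(\zeta)=\zeta-0.24+\frac{0.1}\zeta,\qquad\zeta+\frac1\zeta=4x+2 .$$
This is a real polynomial of degree $D$ in $x$. As $x$ goes from $0$ to $-1$, $\zeta$ traverses a unit semicircle and $\lambda$ traverses half of an ellipse around the origin. Thus $Q=2\,\mathrm{Re}\,\lambda^D$ has $D$ zeros in $(-1,0)$. Computing $|\lambda|$ gives, for $0\le x\le1$,
$$|Q(-x)|\le2\Lambda(x)^D,\qquad\Lambda(x)^2=1.6x^2-0.544x+0.7396 .$$

For $x>0$ take $\zeta=2x+1+2\sqrt{x^2+x}$ and put
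$$R(x)=\lambda(\zeta)=4x+1.76-0.9/\zeta.$$
Since $0<\lambda(1/\zeta)\le R$, we have $R^D\le Q\le2R^D$. On $[x_0,1]$, $\zeta$ lies between $4.611$ and $5.829$, so
$$4x+1.5648\le R(x)\le4x+1.606,\qquad R(x_0)^2/4\ge4.825 .$$

We claim that $\Lambda(x)\le R(x)/4$ on $[x_0,1]$ and that $\Lambda(x)R(x')\le R(x_0)^2/4$ on $[0,x_0]$. There are three ranges.

- For $x_0\le x\le1$, the convex function $\Lambda^2-(x+0.39)^2=0.6x^2-1.324x+0.5875$ is negative at both endpoints. Hence $\Lambda\le x+0.39\le R/4$.
- For $0\le x\le0.34$, we have $\Lambda\le0.86$. Hence $\Lambda(x)R(x')\le0.86\times5.606<4.825$.
- For $0.34\le x\le x_0$, put $y=x^2$. The inequality $(x-0.34)(x-0.71)\le0$ gives $\Lambda^2\le1.082y+0.615$. The inequality $(x'-0.8)^2\ge0$ gives $x'\le1.025-0.625y$, and so $R(x')^2\le31.75-24y$. The product of these two linear functions is at most
$$\frac{(1.082\times31.75+0.615\times24)^2}{4\times1.082\times24}<23.23<4.825^2 .$$

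Both ratios in Eq. (B2) are therefore at most $4\cdot4^{-D}$, so $|\mu|^2\le128\cdot16^{-D}$. The initial qubit $|0\rangle$ is the exact ground state for $L=1$, since $S(\pi)=1$. Lemmas 1 and 2 and Eq. (4) finish the proof. ∎

## Appendix C: Lower Bounds

For a fresh qubit at site $n$, let $v$ be the image under the last layer of the unit vector $(a_n-ib_n)/\sqrt2$. Whatever the input, $\Gamma v=-iv$, and so
$$\Delta v=-2i\,\mathbf 1_{\{\sin q<0\}}\,v .\tag{C1}$$
The $L/2$ vectors $v$ are orthonormal. Inserting them into Eq. (3) shows that, up to a term vanishing as $L\to\infty$,
$$\delta_E\ge\operatorname*{mean}_v\ \frac1{2\pi}\int_\pi^{2\pi}|\sin q|\,|v(q)|^2\,dq .\tag{C2}$$

Let $I=[\pi/2,3\pi/2]$. We use Videnskii's inequality [16]: a trigonometric polynomial $T$ of degree at most $n$, with $n\ge2$, satisfies $\max_I|T'|\le2n^2\max_I|T|$.

**Lemma 4.** If $T$ has degree at most $n$, with $n\ge4$, and $\sum_{j=0}^3T(\theta+j\pi/2)\equiv0$, then
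$$\max_{\mathbb R}|T|\le n^C\,3^{3n/4}\max_I|T| .$$

*Proof.* We may assume that $n$ is large, since finitely many degrees can be absorbed into $C$. On the strip $0\le\mathrm{Re}\,\theta\le2\pi$, define
$$u=\frac2{\sqrt3}\cos\Big(\frac{2\theta}3-\frac\pi6\Big),\qquad\mathcal G(\theta)=\frac32\log\big|u+\sqrt{u^2-1}\big|,$$
with the branch chosen so that $\mathcal G\ge0$. This function is continuous, vanishes on $I$, and is harmonic in the rest of the open strip. On the real axis, $\mathcal G\le\mathcal G(\pi/4)=\frac34\log3$. For large $|\tau|$, where $\tau=\mathrm{Im}\,\theta$,
$$\mathcal G=|\tau|+\mathrm{const}+O(e^{-4|\tau|/3}).\tag{C3}$$

Next, $\mathcal G$ is an increasing function of $|u-1|+|u+1|$, and hence of $|u|^2+|u^2-1|$. Put $\beta=\sinh^2(2\tau/3)$. On the lines $\mathrm{Re}\,\theta=0,\frac\pi2,\frac{3\pi}2,2\pi$, the latter quantity equals
$$\tfrac43\Big[\tfrac34+\beta+\sqrt{\beta(\beta+\tfrac34)}\Big].$$
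On $\mathrm{Re}\,\theta=\pi$ it equals $\frac43[\frac34+2\beta]$, which is no larger. Therefore
$$\mathcal G(i\tau)=\mathcal G(2\pi+i\tau)\ge\mathcal G(j\pi/2+i\tau),\qquad j=1,2,3.\tag{C4}$$

Set $n'=n+C_0\log n$. On the rectangle $|\tau|\le\tau_1=\log n+2$ within the strip, consider
$$\Phi(\theta)=|T(\theta)|\exp\!\big[-n'\mathcal G(\theta)-\tfrac15\mathrm{Re}\,(\theta-\pi)^2\big].$$
It is subharmonic off $I$, so its maximum $\Phi_*$ is attained on $I$ or on the boundary of the rectangle. Assume $T\not\equiv0$.

On the vertical sides, the hypothesis on $T$ and Eq. (C4) give $\Phi\le3e^{-3\pi^2/20}\Phi_*<\Phi_*$.

For the top side, apply the maximum principle to the polynomial $e^{in\theta}T(\theta)$ in the variable $e^{i\theta}$. The maximum of $|T|$ at height $\tau_1$ is at most $e^n$ times its maximum at height $\tau_1-1$. With Eq. (C3), this gives
$$\Phi\le\Phi_*\exp\!\big[-C_0\log n+O(n'n^{-4/3})+O(\log n)\big],$$
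where the implied constants do not depend on $C_0$. For large $C_0$ the right side is less than $\Phi_*$. The bottom side is treated in the same way.

Hence $\Phi_*\le\max_I|T|$. For real $\theta$ we conclude that $|T(\theta)|\le e^{\pi^2/5}\,3^{3n'/4}\max_I|T|$. ∎

**Proof of Theorem 1(b).** Put $n=4D$. The vector $v$ is supported on $n$ consecutive Majoranas and is orthogonal to its translates by nonzero multiples of four. Therefore $P(\theta)=|v(\theta+\pi/2)|^2$ has degree at most $n$, has mean one, and satisfies
$$\sum_{j=0}^3P(\theta+j\pi/2)=4 .$$
Lemma 4 thus applies to $P'$.

Let $M^2=\max_IP$. Either $M^2\ge\frac12$, or $\max|P'|\ge1/(2\pi)$. In the second case, Lemma 4 and Videnskii's inequality give
$$M^2\ge c\,n^{-C}\,27^{-D},\tag{C5}$$
and this clearly holds in the first case too.

By Videnskii's inequality again, $P\ge M^2/2$ on a subinterval of $I$ of length $1/(4n^2)$. The integral in Eq. (C2) is $\int_I|\cos\theta|P\,d\theta$, which is therefore at least $cM^2/n^4$. ∎

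**Proof of Proposition 2.** Center $v$ at the origin and let $z=\Delta v$. By Eq. (C1), as $L\to\infty$ the entries $z_j$ converge to the Fourier coefficients of $-2iv(q)\mathbf 1_{[\pi,2\pi]}$.

For these coefficients, integration by parts and Videnskii's inequality give $|z_j|\le Cn^2M/|j|$. Parseval's identity gives $\sum_j|z_j|^2\ge cM^2/n^2$. Half of this weight therefore lies at $|j|\le Cn^6$, and some such $j$ has $|z_j|\ge cM/n^4$.

Since $|z_j|\le\sqrt n\,\max_k|\Delta_{jk}|$, with $k$ in the support of $v$, the claim follows from Eq. (C5). ∎

**Proof of Proposition 1.** Each $v$ now has at most $N=2^{d+1}$ nonzero entries. For such an exponential sum and any set $E\subset[0,2\pi]$ of positive measure, the Turán-Nazarov inequality [17] states that
$$\max|v|\le(C/|E|)^{N-1}\sup_E|v|.$$
Take $E$ to be the half of $[5\pi/4,7\pi/4]$ on which $|v|$ is smallest. Since $\max|v|\ge1$, we have $|v|\ge e^{-CN}$ on the other half. Insert this into Eq. (C2). ∎

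## Appendix D: Proof of Theorem 2

**The exact layer has zero error.** Steps 2 and 3 map sites $0$ and $1$, in either species, to
$$h_0(k)=\frac{e^{i\chi(2k)}+e^{ik-i\chi(2k)}}{\sqrt2}=\sqrt2\,e^{ik/2}\cos\big(\chi(2k)-k/2\big)$$
and to its mirror $e^{ik}h_0(\pi-k)$. Step 4 gives $h=e^{-i\chi}h_0$ and $g=e^{i\chi}h_0$.

On the fresh sites, steps 1 and 4 together contribute the phases $e^{\mp i[\chi(k)+\eta(2k)]}=e^{\mp i\chi(\pi-k)}$. These are exactly the phases required by the mirror filters, so this is a wavelet layer.

For $|k-\pi|\le\pi/3$, Eq. (1) gives $\chi(2k)=(k-\pi)/2$, so $h_0(k)=0$. For $|k|\le2\pi/3$, it gives $g=e^{ik/2}h$. Hence $\mu\equiv0$, and Lemma 2 applies.

**Cutting into blocks.** For $\varphi=\pm\chi$ or $-\eta$, the function $F=e^{i\varphi}$ is of Gevrey order $\alpha$. Its Fourier coefficients are real and decay as $\exp(-c|j|^{1/\alpha})$. Let $F_r$ be its truncation to degree $r=m/8$, so that
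$$\rho=\sup|F-F_r|\le C\exp(-c\,m^{1/\alpha}).$$
Each $\sigma_X$ is orthogonal. Thus $K_X$ is orthogonal, and $V_X=F_r(\sigma_X)$ is within $\rho$ of it in operator norm.

We claim that
$$(V_\emptyset-V_B)V_B^T=(V_A-V_{A\cup B})V_{A\cup B}^T .$$
Each factor moves a Majorana by at most $r$ sites. On a Majorana more than $2r+1$ sites from $B$, both sides vanish. A Majorana closer than this stays within $4r+1<m$ sites of $B$ and never reaches $A$, so the two sides agree.

Replacing each $V$ by the corresponding $K$ and using $K_XK_X^T=1$ gives
$$\|K_\emptyset K_B^T-K_AK_{A\cup B}^T\|=O(\rho).$$
So Eq. (2) approximates $K=K_\emptyset$ to within $O(\rho)$. Each block layer has error $O(\rho)$, and Lemma 1 gives the bound on $\nu$.

**Each block is a Fourier transform.** On a block of $n\in\{m,2m\}$ sites, reverse the order of the $b$ operators, $b_j\leftrightarrow b_{n-1-j}$. This takes $n/2$ rotations between mirror sites and an even number of sign changes, which we perform in pairs.

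After the reversal, $\sigma_X$ acts on $c_j=(a_j+ib_j)/2$ by
$$c_j\to c_{j+1}\quad(j<n-1),\qquad c_{n-1}\to-ic_0 .$$
This twisted cyclic shift conserves particle number. It is diagonalized by on-site phases followed by the discrete Fourier transform. Hence $K_X$ on the block consists of two reversals of $b$, two Fourier transforms, and on-site phases.

**Compiling to qubits.** We need two kinds of permutation of $n$ adjacent fermionic modes: reversal, and transposition of a rectangular array. Transposition includes separating even sites from odd sites and interleaving two lists. Together these permutations make mirror sites adjacent and make blocks of the even and odd chains contiguous.

Each costs $O(n)$ gates and depth $O(\log n)$. We give the argument, which follows the use of parity bases in Refs. [12, 18].

A fermionic permutation is a qubit permutation combined with a sign for each inverted pair of occupied modes. The qubit permutation is a product of two involutions, so it takes two rounds of swaps.

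For a transposition with occupation numbers $x_{ij}$, let
$$y_{ij}=\sum_{i'\le i,\ j'\ge j}x_{i'j'}\pmod2,$$
with $y=0$ outside the array. The exponent of the sign is
$$\sum_{i,j}x_{ij}\,y_{i-1,j+1}=\sum_{i,j}\big(y_{ij}+y_{i-1,j}+y_{i,j+1}+y_{i-1,j+1}\big)\,y_{i-1,j+1}\pmod 2.$$
In the $y$ basis, this sign is a constant-depth circuit of $Z$ and controlled-$Z$ gates. The change from $x$ to $y$ is a prefix sum along rows and then along columns. It is done and undone in place with $O(n)$ CNOT gates in depth $O(\log n)$ [19].

For a reversal the exponent is $\sum_j(y_j+y_{j-1})y_{j-1}$, with one-dimensional prefix sums, and the same method applies.

Now apply the Cooley-Tukey factorization to $n=2^l$ modes, with factors $2^{\lfloor l/2\rfloor}$ and $2^{\lceil l/2\rceil}$. It uses two rounds of smaller transforms, on-site phases, and at most three transpositions. The gate count per qubit $N(l)$ and the depth $d(l)$ obey
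$$N(l)\le N(\lfloor l/2\rfloor)+N(\lceil l/2\rceil)+C,\qquad d(l)\le d(\lfloor l/2\rfloor)+d(\lceil l/2\rceil)+Cl .$$
Thus $N=O(l)$ and $d=O(l\log l)$. With two-mode fermionic gates, permutations have constant depth and $d=O(l)$.

A block that crosses the end of the ring uses the same qubit circuit as any other block. This is because, in the even-parity sector, cyclic translation of the qubits acts on even fermionic operators as antiperiodic translation.

The initial state on at most $4m$ qubits needs Bogoliubov gates between the mirror momenta $\pm k$, one Fourier transform, and on-site phases [11]. It therefore obeys the same bounds as a block.

Each layer contains a constant number of rounds of blocks, and the layer sizes sum to less than $2L$. The total is $O(L\log m)$ gates, with the stated depth and range. ∎
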